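\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Optimal self-orthogonal binary codes of dimension eight\\ without code enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kurz recently determined the smallest length of an eight-dimensional binary self-orthogonal code for every minimum distance. We give a simpler proof of his theorem. It starts from the same previously published tables, and every further step is done by hand. The non-existence of a self-orthogonal $[121,8,58]$ code follows by appending two columns. The other computer enumerations are replaced by counting arguments, and the computer-found generator matrices by geometric constructions.
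\end{abstract}

\section{Introduction}
Let $n_2(k,d)$ be the smallest length of a binary linear code of dimension $k$ and minimum distance at least $d$. Let $\tilde n_2(k,d)$ be the same minimum over self-orthogonal (SO) codes. The function $n_2(k,\cdot)$ is known for $k\le 8$ \cite{vT81,BJV}, and $\tilde n_2(k,\cdot)$ was completed for $k\le 7$ in \cite{SLHK}. After partial results in \cite{BBGO,SLHK,Li,AKKLW}, Kurz \cite{K} determined $\tilde n_2(8,\cdot)$.

The hardest part of his proof is the non-existence of SO codes with parameters $[90,8,42]$, $[97,8,46]$, and $[121,8,58]$. The first two are excluded by exhaustive computer searches. The third needs computer classifications of subcodes and residual codes, followed by several rounds of linear programming. A footnote in \cite{K} reports AI-assisted, computer-checked proofs by Shimizu \cite{Sh} that avoid exhaustive enumeration in these three cases. We know them only from that description, so we cannot rule out an overlap. For the upper bounds, \cite{K} adds generator matrices found by integer programming to the known examples.

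Our proof works with doubly-even codes throughout. Appending two equal columns makes a singly-even SO code doubly-even. This operation is well known, see e.g.\ \cite[Section 3]{AKL}, but it is not used in \cite{K}. It turns an SO $[121,8,58]$ code into a $[123,8,60]$ code, whereas $n_2(8,60)=124$. So the lower bound for $d=58$ follows from the table entry that is needed for $d=60$ anyway. The same observation settles $d\in\{30,50,54\}$. Only $d\in\{42,46,62\}$ require more work. There we regard the weights of the code as a multiset on its codewords, which is the projective dual of \cite{BvE,DS}, and use that this multiset is small and highly divisible.

No statement proved in \cite{K} is used below. The tables that we quote are also inputs of the proof in \cite{K}. Some of their entries were originally obtained by computer, and we do not reprove them.

Section~\ref{sec_prelim} contains the notation, three short lemmas, and the quoted results. In Section~\ref{sec_main} we give the constructions, then the non-existence proofs, and finally Kurz's result as Theorem~\ref{thm_main}.

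\section{Preliminaries}
\label{sec_prelim}

\subsection{Coding theoretic notation}
All codes are binary and linear, and an $[n,k,d]$ code has minimum distance at least $d$. For standard facts we refer to \cite{MS}. The Griesmer bound is $n_2(k,d)\ge g_2(k,d):=\sum_{i=0}^{k-1}\lceil d/2^i\rceil$. A code is \emph{doubly-even} if all its weights are divisible by $4$. Such a code is SO, and a doubly-even $[2k,k]$ code exists only if $8\mid 2k$. The weight of a codeword $v$ outside the support of a codeword $u$ equals
\begin{equation}
  \label{eq_res}
  \tfrac12\big(\wt(v)+\wt(u+v)-\wt(u)\big).
\end{equation}
So a word of even weight $0<w<2d$ in an $[n,k,d]$ code yields a \emph{residual} $[n-w,k-1,d-w/2]$ code. A code has a \emph{repeated point} if a generator matrix has two equal non-zero columns.

The letter $D$ always denotes a multiple of $4$ with $D\ge 8$.

\begin{lemma}
  \label{lemma_append}
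  An SO $[n,k,D-2]$ code is either a doubly-even $[n,k,D]$ code or extends to a doubly-even $[n+2,k,D]$ code with a repeated point. Conversely, a doubly-even $[n+2,k,D]$ code with a repeated point yields an SO $[n,k,D-2]$ code.
\end{lemma}
\begin{proof}
  On an SO code the map $c\mapsto \wt(c)/2 \bmod 2$ is linear. If it is non-zero, append its value twice to every codeword. Conversely, deleting two equal columns preserves all inner products and lowers the weights by at most $2$.
\end{proof}

\subsection{Geometric notation}
Let $V$ be a $k$-dimensional vector space over $\F_2$. \emph{Points} are non-zero vectors, \emph{lines} and \emph{planes} are subspaces of dimension $2$ and $3$, and a \emph{$j$-flat} is a coset of a $j$-dimensional subspace. We write $A^*=A\setminus\{0\}$, $\chi_A$ for the characteristic function of $A$, and $\delta_x=\chi_{\{x\}}$. For an integer-valued function $f$ on $V$ and a linear form $u$ put $f(A)=\sum_{x\in A}f(x)$, $\#f=f(V)$, and
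\[
  \wt_f(u)=\sum_{u(x)=1}f(x),\qquad
  \hat f(u)=\sum_x f(x)(-1)^{u(x)}=\#f-2\wt_f(u).
\]
The mean of $\hat f$ is $f(0)$, and the mean of $\hat f^2$ is $\sum f^2$ (Parseval). With $(f*f)(x)=\sum_{z}f(z)f(x+z)$ we have $\hat f*\hat f=2^k\widehat{f^2}$. If $q\colon V\to\F_2$ is a quadratic function whose bilinear form has rank $r$, then $(-1)^q$ has exactly $2^r$ non-zero Fourier coefficients.

A \emph{multiset} is a function $\cM\ge 0$ with integer values and $\cM(0)=0$. Taking its points as columns gives a code of length $\#\cM$ with the weights $\wt_\cM(u)$. The multiset is \emph{$\Delta$-divisible} if $\Delta$ divides all these weights. A $j$-flat $a+A$ has weight $2^{j-1}$ if $u|_A\ne0$, and weight $2^ju(a)$ otherwise. This gives two operations on a multiset $\cM$ that describes a doubly-even $[n,k,D]$ code.
\begin{itemize}[noitemsep]
  \item \emph{Removing a plane} \cite{SS}. If $\cM\ge\chi_{E^*}$ for a plane $E$, then $\cM-\chi_{E^*}$ describes a doubly-even $[n-7,k,D-4]$ code.
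  \item \emph{Switching a line}, as in \cite[Section 3]{K}. For a line $L$ and $a\notin L$, adding $\chi_{a+L}-\chi_{L^*}$ raises the length by $1$ and each weight by $0$ or $4$.
\end{itemize}
We call a point \emph{odd} if its multiplicity is odd.

\begin{lemma}
  \label{lemma_odd}
  Let $y$ be a $2^r$-divisible multiset, $r\ge1$, with fewer than $3\cdot2^r-1$ odd points. Then the set of odd points is empty or equals $A^*$ for an $(r+1)$-flat $A$. Moreover, $\lfloor y/2\rfloor$ is $2^{r-1}$-divisible.
\end{lemma}
\begin{proof}
  By (\ref{eq_res}), the restriction of $y$ to a hyperplane is $2^{r-1}$-divisible. By induction, $y(K)\equiv\#y\pmod 2$ for every subspace $K$ of codimension at most $r$. Let $A$ be the set of odd points, with $0$ added if $\#y$ is odd. Then $|A\cap K|$ is even for all these $K$. The functions $\chi_K$ span the Reed--Muller code $\mathcal{RM}(r,k)$, so $\chi_A$ lies in its dual. That code has minimum weight $2^{r+1}$, attained only by flats, and it has no weight strictly between $2^{r+1}$ and $3\cdot2^r$, see \cite{KT} or \cite[Chapters 13 and 15]{MS}. Finally, $\chi_{A^*}$ is $2^r$-divisible and $\lfloor y/2\rfloor=(y-\chi_{A^*})/2$.
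\end{proof}

Small divisible multisets are classified in \cite{KK}, where part~(1) of the next lemma is Proposition~22. We prove the three cases that we need.

\begin{lemma}
  \label{lemma_small}
  Let $y$ be a multiset.
  \begin{itemize}[noitemsep]
    \item[(1)] If $y$ is $4$-divisible and $\#y=11$, then $y=\chi_{E^*}+4\delta_p$ for a plane $E$ and a point $p$.
    \item[(2)] If $y$ is $8$-divisible and $\#y=12$, then $y=4\chi_{L^*}$ for a line $L$.
    \item[(3)] If $y$ is $8$-divisible, $\#y=28$, and its points span a space of dimension $7$, then $y=4\chi_{L^*}+\chi_A$ for a line $L$ and a $4$-flat $A$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Part~(2) follows by applying Lemma~\ref{lemma_odd} to $y$, $y/2$, and $y/4$. In the other two cases let $\Delta$ be the divisor and $c=\#y-2\Delta$. Since $\hat y\equiv c\pmod{2\Delta}$, the product $(\hat y-c)(\hat y-c+2\Delta)$ is non-negative, and it is positive at $0$. Taking the mean gives $\sum y^2>c(2\Delta-c)$.

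  In (1) this reads $\sum y^2>15$, so there are fewer than $11$ odd points. By Lemma~\ref{lemma_odd} they form a plane, and $\lfloor y/2\rfloor$ is $2$-divisible of cardinality $2$. Hence $\lfloor y/2\rfloor=2\delta_p$.

  In (3) it reads $\sum y^2>48=23+5^2$. So the number of odd points, which is even, is less than $24$. It is not zero, since otherwise $y/2$ gives a doubly-even $[14,7]$ code. Thus the odd points form a $4$-flat $A$, and (2) applies to $y-\chi_A$.
\end{proof}

\subsection{Known results on optimal codes}
We use the following published results.
\begin{enumerate}[label=(K\arabic*),itemsep=2pt]
  \item \cite{BJV} The difference $n_2(8,D)-g_2(8,D)$ equals $3$ for $D\in\{28,32,60\}$, $2$ for $D\in\{12,16,20\}\cup\{36,\dots,56\}$, $1$ for $D\in\{8,24,100,104\}\cup\{68,\dots,92\}$, and $0$ otherwise.
  \item \cite{vT81} We have $n_2(7,d)=19,35,40,50,90$ for $d=8,16,18,24,44$, respectively, and $n_2(7,d)\ge 2d+2$ for all even $2\le d\le30$.
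  \item \cite{Ward} Every $[g_2(k,D),k,D]$ code is doubly-even.
  \item \cite{vT80,He} The $[38,6,18]$ code is unique. Its points are the $32$ points outside a hyperplane and six points inside it, so it has a word of weight $32$.
  \item SO $[n,8,d]$ codes exist for the following parameters.
  \begin{center}
    \begin{tabular}{c|cccccccccccc}
      $d$ & 6 & 8 & 10 & 12 & 14 & 16 & 18 & 20 & 22 & 24 & 26 & 28\\
      $n$ & 19 & 20 & 27 & 29 & 35 & 36 & 43 & 45 & 50 & 51 & 59 & 61\\
      \hline
      $d$ & 30 & 32 & 34 & 36 & 42 & 44 & 46 & 48 & 50 & 52 & 58 & 60\\
      $n$ & 66 & 68 & 75 & 77 & 91 & 92 & 98 & 99 & 106 & 108 & 122 & 124
    \end{tabular}
  \end{center}
  The sources, as attributed in \cite{K}, are \cite{BBGO,Pl} for $d\le16$, \cite{AKKLW} for $d\in\{42,46\}$, and \cite{Li} otherwise. Many of the last group also appear in \cite[Example 7.5]{SLHK}.
\end{enumerate}

\section{Optimal binary self-orthogonal codes with dimension $\mathbf{8}$}
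\label{sec_main}

We begin with the constructions. Let $E_1,E_2$ be the two cyclic $[7,3,4]$ simplex codes. They satisfy $E_1\cap E_2=\{0\}$.

\begin{lemma}
  \label{lemma_long}
  There exist doubly-even codes with a repeated point and parameters $[140,8,68]$, $[147,8,72]$, $[155,8,76]$, $[162,8,80]$, $[171,8,84]$, $[178,8,88]$, $[186,8,92]$, $[203,8,100]$, and $[210,8,104]$.
\end{lemma}
\begin{proof}
  \emph{Distances $72$ and $68$.} Let $\F_2^8=S\oplus\langle a_1,\dots,a_4\rangle$ with $\dim S=4$, and put $a_5=a_1$. Let the lines $L_0,\dots,L_4$ partition the points of $S$, and let $h$ be the form with $h|_S=0$ and all $h(a_i)=1$. Then
  \[
    \cM=\chi_{\{h=1\}}+\chi_{L_0^*}+\sum_{i=1}^4\big(\chi_{a_i+a_{i+1}+L_i}+\chi_{a_{i+1}+L_i}-\chi_{a_i+L_i}\big)
  \]
  is a multiset of cardinality $147$. The $i$th bracket has weight $2$ if $u|_{L_i}\ne0$. Otherwise it has weight $8$ if $(u(a_i),u(a_{i+1}))=(0,1)$, and weight $0$ if not. A form with $u|_S\ne0$ vanishes on exactly one of the five lines, so it has weight $72$ or $80$. A form $u\notin\{0,h\}$ with $u|_S=0$ is not constant on the $a_i$, so it also has weight $72$ or $80$. The weight of $h$ is $128$. The points of $a_2+L_1^*$ are repeated, and they remain so when we remove the plane $\langle L_0,a_1+a_2+a_3\rangle$.

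  \emph{Distances $80$ and $76$.} We use a projective dual, cf.\ \cite{BDHY}. By Turyn's construction, the words $(a+x\,|\,b+x\,|\,a+b+x)$ with $a,b\in E_1$ and $x\in E_2$ form the extended Golay code shortened in three positions. This doubly-even $[21,9,8]$ code has a word of weight $16$, the complement of an octad through those positions. Let $Y$ be an $8$-dimensional subcode containing that word and the plane $T=\{(x|x|x):x\in E_2\}$. No coordinate vanishes on $Y$. Define $\cM(c)=(\wt(c)-8)/4$ for $c\in Y^*$. Then $\#\cM=(128\cdot21-255\cdot8)/4=162$. A non-zero form on $Y$ that equals exactly $t$ of the $21$ coordinate forms has weight $(64\cdot21+64t-128\cdot8)/4=80+16t$. The word of weight $16$ is a repeated point. The points of $T$ have multiplicity $1$, so $T$ can be removed.

  \emph{Distances $88$ and $84$.} An elliptic quadric in $\PG(3,4)$ gives $17$ disjoint lines in $\F_2^8$, which form a $[51,8,24]$ code with weights $24$ and $32$. Project from one of these $51$ points. We get a doubly-even $[50,7,24]$ code whose multiset has a repeated point and contains a line $L$ avoiding that point. Place it in a hyperplane of $\F_2^8$ and add the $128$ points outside. This gives a $[178,8,88]$ code. We can then remove $\langle L,a\rangle$ for any point $a$ outside the hyperplane.

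  \emph{Distances $92$, $104$, and $100$.} Let $r\in\{4,5\}$, let $B\le\F_{2^r}$ have dimension $7-r$ over $\F_2$, and let $V=\langle a\rangle\oplus\F_{2^r}\oplus B$. Put $A_1=\langle a\rangle\oplus\F_{2^r}\oplus0$, $A_2=\langle a\rangle\oplus0\oplus B$, and $\Gamma_\lambda=\{(0,\lambda x,x):x\in B\}$. For a line $L\le\Gamma_1$, the function
  \[
    \chi_{V^*}-\chi_{A_1^*}-\chi_{A_2^*}+\chi_{a+L}-\chi_{L^*}
  \]
  is a $4$-divisible multiset with weights at least $128-2^r-2^{7-r}$. The points of $a+L^*$ are repeated. The parameters are $[186,8,92]$ for $r=5$ and $[210,8,104]$ for $r=4$. In the second case we can remove a plane $\Gamma_\lambda$ with $\lambda\notin\F_2$.
\end{proof}

\begin{lemma}
  \label{lemma_short}
  There exist doubly-even $[84,8,40]$ and $[115,8,56]$ codes with a repeated point.
\end{lemma}
\begin{proof}
  Let $\psi_1,\psi_2,\psi_3$ be the non-trivial characters of $\F_2^2$. For integer-valued functions $G,\rho_1,\rho_2,\rho_3$ on a $6$-dimensional space $X$ define
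  \[
    \cM(x,w)=\tfrac12\Big(G(x)+\sum_{i=1}^3\rho_i(x)\psi_i(w)\Big)\qquad\text{on }X\oplus\F_2^2.
  \]
  The values $\cM(x,\cdot)$ are non-negative integers if $G(x)=\sum_i|\rho_i(x)|$. They are $2,0,0,0$ if $G(x)$ and all $\rho_i(x)$ equal $1$. We have $\#\cM=2\#G$. The weights of the non-zero forms are the numbers $\#G-\hat G(u)$ with $u\ne0$, and $\#G-\hat\rho_i(u)$ with $u$ arbitrary. Suppose that $\#G\equiv2\pmod4$ and that all these Fourier coefficients lie in $\{2,-2,-6,\dots\}$. Discarding the zero vector then gives a doubly-even $[2\#G-\cM(0,0),\,8,\,\#G-2]$ code.

  \emph{Distance $56$.} Let $X$ be the even-weight subspace of $\F_2^7$, identified with its dual by the inner product. Then $E_j^\perp=E_j$. Let $Q$ be the set of the $36$ vectors of weight $0$ or $4$, the zeros of the quadratic form $\wt(x)/2\bmod 2$. For $u\ne0$ we have $\hat\chi_Q(u)=4$ if $u\in Q$, and $\hat\chi_Q(u)=-4$ otherwise. Put
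  \[
    \rho_1=2\delta_0-\chi_{E_2},\qquad
    \rho_2=\chi_{E_1}+\chi_{E_2}-\chi_Q-2\delta_0,\qquad
    \rho_3=2\delta_0-\tfrac14\Big(1+\sum_{j=1}^7(-1)^{x_j}\Big).
  \]
  Their transforms take values in $\{2,-6\}$, $\{2,-6,-22\}$, and $\{2,-14\}$, respectively. Note that $\rho_3(0)=0$ and $\rho_3(x)=(\wt(x)-4)/2$ for $x\ne0$. Hence $G:=\sum_i|\rho_i|=1-\chi_{E_1}+2\delta_0$. So $\#G=58$ and $\hat G(u)\in\{2,-6\}$ for $u\ne0$. Finally $\cM(0,w)=1+(\psi_1(w)-\psi_2(w))/2$, which gives $\cM(0,0)=1$ and a repeated point.

  \emph{Distance $40$.} Let $X$ have the basis $p_1,p_2,p_3,v,a_1,a_2$. Put $S=\langle p_1,p_2,p_3,v\rangle$ and $a_3=a_1+a_2+p_1+p_2+p_3$. With indices modulo $3$ let
  \[
    T_i=\langle p_{i+1},p_{i+2}\rangle^*\cup\langle p_i,v+p_{i+1}\rangle^*,\qquad
    R_i=T_i\cup\big(a_i+(S\setminus T_i)\big).
  \]
  So $T_i$ is a pair of disjoint lines and $|R_i|=16$. The values $r_i=\hat\chi_{R_i}(u)$ are as follows.
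  \begin{center}
    \begin{tabular}{c|ccc}
      number of lines of $T_i$ on which $u$ vanishes & $0$ & $1$ & $2$\\
      \hline
      $u(a_i)=0$ & $0$ & $0$ & $16$\\
      $u(a_i)=1$ & $-4$ & $4$ & $-4$
    \end{tabular}
  \end{center}
  Choose a form $\tau$ with $\tau(p_1)=\tau(p_2)=\tau(p_3)=1$, and put
  \[
    \rho_i=(-1)^\tau\big(2\delta_{a_i}-\chi_{R_i}\big),\qquad
    G=\sum_i\chi_{R_i}-2\chi_{\{p_1,p_2,p_3\}}.
  \]
  At each $p_j$ all four functions equal $1$, which gives repeated points. Elsewhere $G=\sum_i|\rho_i|$. By the table, $\hat\rho_i$ takes values in $\{2,-6,-14\}$. Also $\#G=42$ and $\hat G(u)=\sum_i r_i-6+4t$, where $t$ is the number of $j$ with $u(p_j)=1$.

  It remains to show $\sum_i r_i\le8-4t$ for $u\ne0$. The number of $i$ with $u(a_i)=1$ has the parity of $t$. If $u|_S=0$, the sum is $16-4-4$. Otherwise $r_i\in\{0,\pm4\}$, and the number of non-zero $r_i$ has the parity of $t$. This settles $t=0$. It also settles $t=3$, where no $r_i$ is positive, and $t=2$, where at most one is. For $t=1$, say $u(p_1)=1$, the value $r_2=4$ requires $u(v)=0$, while $r_3=4$ requires $u(v)=1$. So the sum is at most $4$.
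\end{proof}

We turn to the non-existence results. Let $C$ be a doubly-even $[N,8,D]$ code with a repeated point, and let $C_0$ be the $7$-dimensional subcode vanishing at that point. We define a multiset $m$ \emph{on the vector space $C$} by
\[
  m(0)=0,\qquad m(c)=\tfrac14(\wt(c)-D)\quad\text{for }c\ne0,
\]
and write $y$ for its restriction to $C_0$. If a $j$-dimensional subcode $K$ vanishes on exactly $z(K)$ coordinates, then its weights add up to $2^{j-1}(N-z(K))$. Therefore
\begin{equation}
  \label{eq_sum}
  m(K)=D/4+2^{j-3}\big(N-2D-z(K)\big).
\end{equation}
Comparing $K$ with its hyperplanes shows that $m|_K$ is $2^{j-4}$-divisible for $j\ge4$. In particular, $y$ is $8$-divisible.

\begin{lemma}
  \label{lemma_64}
  No doubly-even $[129,8,64]$ code has a repeated point.
\end{lemma}
\begin{proof}
  Since $g_2(7,64)=127$, we have $z(C_0)=2$ and $z(C)=0$. So $\#m=48$. A word with $1\le m(c)\le15$ has a residual $[2e+1,7,e]$ code with $e=32-2m(c)$, contrary to (K2). Hence there are three words of weight $128$. The sum of two of them has weight $2$, a contradiction.
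\end{proof}

\begin{lemma}
  \label{lemma_48}
  No doubly-even $[99,8,48]$ code has a repeated point.
\end{lemma}
\begin{proof}
  By (K1) we have $z(C)=0$, so $\#m=108$. Parseval's identity gives
  \[
    256\cdot99\le\sum_{c\in C}(99-2\wt(c))^2=99^2+\sum_{c\ne0}(3-8m(c))^2,
  \]
  that is, $\sum m^2\ge288$.

  By (\ref{eq_sum}) we have $\#y\in\{12,28\}$, and $y(K)\le20$ for every hyperplane $K$ of $C_0$. So Lemma~\ref{lemma_small} gives a $2$-dimensional subcode $U$ with $m\in\{4,5\}$ on $U^*$. For $c\notin U$ we have $m(\langle U,c\rangle)\le15$ by (\ref{eq_sum}), hence $m(c)\le3$. Equality would give a residual $[39,7,18]$ code, contrary to (K2). Thus $m\le2$ outside $U$, and
  \[
    \sum m^2=2\#m+\sum m(m-2)\le216+3\cdot15<288.\qedhere
  \]
\end{proof}

\begin{lemma}
  \label{lemma_44}
  No doubly-even $[92,8,44]$ code has a repeated point.
\end{lemma}
\begin{proof}
  By (K1) and (K2) we have $z(C)=0$ and $z(C_0)=2$, so $\#m=139$ and $\#y=43$. Let $\cM$ be the multiset of the $92$ columns of $C$, and $\cM_0$ that of the $90$ non-zero columns of $C_0$. All their multiplicities are at most $2$, because $n_2(7,44)=90$ and $g_2(6,44)=88$. Let $b$ be the number of double points of $\cM_0$. Then $\cM$ has at most $b+1$ double points.

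  Regard codewords as linear forms. Let $\beta(u)$ and $\beta_0(u)$ be the sums of $(-1)^{u(p)}$ over the double points $p$ of $\cM$ and of $\cM_0$, respectively. We have
  \begin{align*}
    \hat\cM_0&=2-8y+88\delta_0, & \hat\cM_0*\hat\cM_0&=128\,(\hat\cM_0+2\beta_0),\\
    \hat\cM&=4-8m+88\delta_0, & \hat\cM*\hat\cM&=256\,(\hat\cM+2\beta).
  \end{align*}
  Substituting the left equations into the right ones gives
  \begin{align}
    \textstyle\sum y^2&=67+4b,\label{eq_sq}\\
    (y*y)(u)&=12+6y(u)+4\beta_0(u)&&\text{for }u\in C_0^*,\label{eq_yy}\\
    (m*m)(u)&=80-10m(u)+8\beta(u)&&\text{for }u\in C^*.\label{eq_mm}
  \end{align}
  For a double point $p$ of $\cM_0$ let $K_p=\{u\in C_0:u(p)=0\}$. By (\ref{eq_sum}), $y|_{K_p}$ is $4$-divisible of cardinality $11$. So Lemma~\ref{lemma_small} gives a plane $E$ and a word $u_p\in K_p$ with
  \begin{equation}
    \label{eq_Kp}
    y|_{K_p}=\chi_{E^*}+4\delta_{u_p}.
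  \end{equation}
  For any other double point $p'$ we have $y(K_p\cap K_{p'})\le3$ by (\ref{eq_sum}), so $u_p(p')=1$. In particular the words $u_p$ are distinct.

  \medskip\noindent\emph{Step 1: $b\le1$.}
  From $12b\le\sum y(y-1)=24+4b$ we get $b\le3$. Suppose that $p\ne p'$ are double points, and put $u=u_p+u_{p'}$. Then $\beta_0(u)=b-4\le-1$. So (\ref{eq_yy}) gives $2\cdot4\cdot4\le8+6y(u)$, that is, $y(u)\ge4$. For $U=\langle u_p,u_{p'}\rangle$, Equation~(\ref{eq_sum}) now forces $z(U)=2$ and $y=4$ on $U^*$. Hence $u_p$ has weight $60$ and vanishes on a set $Z$ of $30$ of the $90$ coordinates. The word $u_{p'}$ equals $1$ on all of $Z$, and $p$ is the only double point in $Z$.

  Let $B$ be a complement of $U$ in $C_0$, so $\dim B=5$. Each coordinate $i\in Z$ defines a vector $x_i$ in the dual space of $B$. As $U$ is constant on $Z$, exactly $28$ of the $32$ vectors occur once and one occurs twice. Let $\Pi$ consist of the four vectors that do not occur exactly once. Fix $c\in C\setminus C_0$ and put
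  \[
    f(x)=\sum_{i\in Z,\;x_i=x}(-1)^{c_i}.
  \]
  Then $f=\pm1$ outside $\Pi$. For $v\in B$ we have $\hat f(v)=30-2w(v)$, where $w(v)$ is the weight of $c+v$ on $Z$. By (\ref{eq_res}) applied to $u_p$, the number $w(v)+2$ is even and at least $14$. Using $c+v+u_{p'}$ instead of $c+v$ gives the same for $32-w(v)$. So $w(v)\in\{12,14,16,18\}$. With $\eta=(-1)^{w/2}$, the function $\sigma=(\hat f-2\eta)/4$ therefore takes only the values $\pm1$.

  The function $w/2\bmod2$ is quadratic, with the alternating bilinear form
  \[
    \sum_{i\in Z}v_iv'_i\equiv\sum_{x\in\Pi}v(x)v'(x)\pmod2.
  \]
  Taking $v=v'$ shows that the vectors of $\Pi$ add up to $0$. So $\Pi$ is a $2$-flat, and the eight words $v$ that are constant on $\Pi$ lie in the radical. The form thus has rank at most $2$, and $\hat\eta$ has at most four non-zero values. Consequently $\hat\sigma=8f-\hat\eta/2$ equals $\pm8$ at $24$ or more vectors. But Parseval's identity gives $\sum\hat\sigma^2=32^2<24\cdot8^2$, a contradiction.

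  \medskip
  For $u\in C_0^*$ let $s_u$ be the multiset on $C_0/\langle u\rangle$ that gives each of the $63$ pairs $\{v,u+v\}\ne\{0,u\}$ the multiplicity $y(v)+y(u+v)$. Its weights are weights of $y$. So it is $8$-divisible, and by (\ref{eq_sum}) every non-zero form has weight at least $43-27=16$.

  \medskip\noindent\emph{Step 2: there is a word $u\in C_0$ with $y(u)\ge4$ and $\beta_0(u)=b$.}
  For $b=1$ take $u=u_p$. Let $b=0$ and suppose that $y\le3$. If $y(u)=2$, then $u$ has a residual $[38,6,18]$ code in $C_0$. By (\ref{eq_res}) its weights are $18+2(y(v)+y(u+v))\le30$, contrary to (K4). So $y\in\{0,1,3\}$. By (\ref{eq_sq}), four words have $y=3$ and $31$ words have $y=1$.

  Among four distinct points at most one triple is collinear. So we can choose $u$ with $y(u)=3$ that is not the sum of two other such words. For each of the other three words $v$, Equation~(\ref{eq_yy}) gives $18\le12+6y(u+v)$, so $y(u+v)=1$. Since $(y*y)(u)=30=2\,(3\cdot3+6)$, exactly six pairs $\{v,u+v\}$ have the values $(1,1)$. Hence $s_u$ has three points of multiplicity $4$, six of multiplicity $2$, and sixteen of multiplicity $1$. By Lemma~\ref{lemma_odd}, $\lfloor s_u/2\rfloor$ is $4$-divisible. It has exactly six odd points, which the same lemma forbids.

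  \medskip\noindent\emph{Step 3: the word $u$ of Step 2 cannot exist.}
  Put $t=y(u)$. By (\ref{eq_sq}) and (\ref{eq_yy}), summing over the $63$ pairs gives
  \[
    \sum\big(y(v)-y(u+v)\big)^2=\sum y^2-t^2-(y*y)(u)=55-6t-t^2.
  \]
  So $t\le5$. If $t=4$, then $s_u$ has cardinality $39$ and at most $15$ odd points. By Lemma~\ref{lemma_odd} they are the points of a $4$-dimensional subspace, which contributes at most $8$ to each weight. So $\lfloor s_u/2\rfloor$ gives a doubly-even $[12,6,4]$ code, which is impossible.

  If $t=5$, then (\ref{eq_yy}) and (\ref{eq_mm}) give
  \[
    42+4b=(y*y)(u)\le(m*m)(u)\le30+8(b+1).
  \]
  As $b\le1$, it follows that $b=1$, that $\cM$ has exactly two double points, and that both convolutions equal $46$. Thus every $v\in C$ with $m(v)m(u+v)>0$ lies in $C_0$. Now $K_p$ is the subcode vanishing at both double points of $\cM$, and $u=u_p$ is its only word with $m\ge4$. Exchanging the roles of the two double points changes neither $K_p$ nor $u$. So all these $v$ lie in $K_p$. Then (\ref{eq_Kp}) gives $(m*m)(u)\le6$, a contradiction.
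\end{proof}

As in \cite{K}, let $\tilde g_2(8,d)=g_2(8,d)$ for $d\equiv0\pmod4$, and $\tilde g_2(8,d)=g_2(8,d)+1$ for $d\equiv2\pmod4$. SO codes have only even weights, so it suffices to consider even $d$.

\begin{theorem}[Kurz \cite{K}]
  \label{thm_main}
  For even $d\ge2$,
  \[
    \tilde n_2(8,d)-\tilde g_2(8,d)=\begin{cases}
      6 & d=2,\\
      4 & d=4,\\
      3 & d\in\{14,26,28,30,32,42,46,58,60\},\\
      2 & d\in\{6,10,12,16,\dots,22,34,\dots,40,44,48,\dots,56,62\},\\
      1 & d\in\{8,24,66,\dots,94,98,\dots,106,110,114,118,122,126\},\\
      0 & \text{otherwise}.
    \end{cases}
  \]
\end{theorem}
\begin{proof}
  An SO code of dimension $8$ has length at least $16$, and the direct sum of two $[8,4,4]$ codes is SO. So $\tilde n_2(8,2)=\tilde n_2(8,4)=16$, as claimed. Since $g_2(8,D-2)=g_2(8,D)-3$, we have $\tilde g_2(8,D-2)=g_2(8,D)-2$. Write $N=n_2(8,D)$. By (K1), the rest of the theorem is equivalent to
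  \[
    \tilde n_2(8,D)=N\qquad\text{and}\qquad\tilde n_2(8,D-2)=N-2+\varepsilon(D),
  \]
  where
  \[
    \varepsilon(D)=\begin{cases}
      2 & D=64,\\
      1 & D\in\{8,16,24,44,48,96\}\cup\{108,112,\dots,128\},\\
      0 & \text{otherwise}.
    \end{cases}
  \]

  \emph{Lower bounds.} Clearly $\tilde n_2(8,D)\ge N$. By Lemma~\ref{lemma_append} it remains to show that a doubly-even $[n,8,D]$ code with a repeated point has $n\ge N+\varepsilon(D)$. This is trivial if $\varepsilon(D)=0$. For $D\in\{44,48,64\}$ it follows from Lemmas~\ref{lemma_64}--\ref{lemma_44}, after adding a zero column if $D=64$ and $n=128$. In the other cases the subcode $C_0$ gives $n\ge n_2(7,D)+2\ge N+1$. Here we use (K2) for $D=8,16,24$, where $N=20,36,51$, and $g_2(7,D)=N-1$ for $D=96$ and $108\le D\le128$.

  \emph{Upper bounds.} For $D\in\{40,56,100,104\}\cup\{68,\dots,92\}$, combine Lemmas~\ref{lemma_long} and~\ref{lemma_short} with Lemma~\ref{lemma_append}. The other values $D\le60$ are covered by (K5). For all remaining $D$, (K1) and (K3) give a doubly-even $[N,8,D]$ code with $N=g_2(8,D)$, which has no zero column. For $D=64$ it also serves for the distance $62$. If it has a repeated point, we apply Lemma~\ref{lemma_append}. This is always the case for $D\ge132$, where $N>255$.

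  Otherwise $\varepsilon(D)=1$, and the columns form a set $P$ of more than $128$ points. For $x\in P$ the sets $P$ and $x+P$ meet, so $P$ contains the points of a line $L$. Switching $L$ with some $a\in P\setminus L$ gives a doubly-even $[N+1,8,D]$ code in which $a$ is repeated. Lemma~\ref{lemma_append} then yields an SO $[N-1,8,D-2]$ code.
\end{proof}

\section*{Declaration on generative AI}
This text and its proofs were produced by an AI system. No programs were run.

\begin{thebibliography}{99}
\small

\bibitem{AKKLW} J.~An, N.~Kaplan, J.-L.~Kim, J.~Luo, and G.~Wang. Shortest self-orthogonal embeddings of binary linear codes. arXiv:2511.05440.

\bibitem{AKL} J.~An, J.-L.~Kim, and S.~Ling. Embedding linear codes over $\mathbb{Z}_4$ into self-orthogonal codes. arXiv:2606.08964.

\bibitem{BBGO} I.~Bouyukliev, S.~Bouyuklieva, T.~A.~Gulliver, and P.~R.~J.~\"Osterg{\aa}rd. Classification of optimal binary self-orthogonal codes. \emph{J. Combin. Math. Combin. Comput.} 59 (2006).

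\bibitem{BDHY} I.~Bouyukliev, S.~Dodunekov, T.~Helleseth, and {\O}.~Ytrehus. On the $[162,8,80]$ codes. \emph{IEEE Trans. Inform. Theory} 43 (1997).

\bibitem{BJV} I.~Bouyukliev, D.~B.~Jaffe, and V.~Vavrek. The smallest length of eight-dimensional binary linear codes with prescribed minimum distance. \emph{IEEE Trans. Inform. Theory} 46 (2000).

\bibitem{BvE} A.~E.~Brouwer and M.~van Eupen. The correspondence between projective codes and 2-weight codes. \emph{Des. Codes Cryptogr.} 11 (1997).

\bibitem{DS} S.~Dodunekov and J.~Simonis. Codes and projective multisets. \emph{Electron. J. Combin.} 5 (1998), R37.

\bibitem{He} T.~Helleseth. A characterization of codes meeting the Griesmer bound. \emph{Inform. and Control} 50 (1981).

\bibitem{KT} T.~Kasami and N.~Tokura. On the weight structure of Reed--Muller codes. \emph{IEEE Trans. Inform. Theory} 16 (1970).

\bibitem{KK} T.~K\"orner and S.~Kurz. Lengths of divisible codes with restricted column multiplicities. arXiv:2303.17172.

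\bibitem{K} S.~Kurz. Optimal self-orthogonal binary linear codes. arXiv:2610.39870, version of November 17, 2026.

\bibitem{Li} S.~Li et al. Nonexistence of several infinite families of binary self-orthogonal codes (2026). Quoted after \cite{K}.

\bibitem{MS} F.~J.~MacWilliams and N.~J.~A.~Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{Pl} V.~Pless. A classification of self-orthogonal codes over $GF(2)$. \emph{Discrete Math.} 3 (1972).

\bibitem{SLHK} M.~Shi, S.~Li, T.~Helleseth, and J.-L.~Kim. Binary self-orthogonal codes which meet the Griesmer bound or have optimal minimum distances. arXiv:2303.16729.

\bibitem{Sh} H.~Shimizu. Repository \url{https://github.com/yygotm/self-orthogonal-dim8} (2026). Quoted after \cite{K}.

\bibitem{SS} G.~Solomon and J.~J.~Stiffler. Algebraically punctured cyclic codes. \emph{Inform. and Control} 8 (1965).

\bibitem{vT80} H.~C.~A.~van Tilborg. On the uniqueness resp.\ nonexistence of certain codes meeting the Griesmer bound. \emph{Inform. and Control} 44 (1980).

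\bibitem{vT81} H.~C.~A.~van Tilborg. The smallest length of binary 7-dimensional linear codes with prescribed minimum distance. \emph{Discrete Math.} 33 (1981).

\bibitem{Ward} H.~N.~Ward. Divisibility of codes meeting the Griesmer bound. \emph{J. Combin. Theory Ser. A} 83 (1998).

\end{thebibliography}

\end{document}
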